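\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{Interference alignment by counting dimensions: a short proof of feasibility in the symmetric square case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Cartwright and Tse proved that in a generic MIMO interference channel with $K\geq 3$ users, $N$ antennas per node and $d$ streams per user, vector space alignment is feasible exactly when $N\geq d(K+1)/2$. They also found the dimension of the solution set. We give a short, self-contained proof of both statements. It uses only the theorem on dimensions of fibers and the inequality $2ab\leq a^2+b^2$, and it needs no special channel matrices, tangent spaces, Schubert calculus or case distinctions.
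\end{abstract}

\section{Introduction}

Interference alignment confines the unwanted signals at each receiver to a small subspace and leaves the other dimensions to the desired signal. With unlimited time or frequency diversity, it gives $K$ single-antenna users a total of $K/2$ degrees of freedom \cite{CJ08}. Much less is possible when the channel is constant and all diversity comes from a finite number of antennas. The basic result in that setting is due to Bresler, Cartwright and Tse \cite{BCT11}, and informally it reads as follows.

\begin{theorem}\label{t:informal}
Let $K\geq3$ users each send $d$ streams, with $N$ antennas at every transmitter and receiver. For generic channel matrices, the interference can be aligned if and only if
\[
N\geq \frac{d(K+1)}{2}\,.
\]
\end{theorem}

The inequality says that the alignment problem has at least as many unknowns as equations. Its necessity follows from a dimension count, and the difficulty has been to prove sufficiency. We show that sufficiency follows from a second dimension count.

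The idea is to fix one strategy, look only at the channels for which it works, and count the other strategies that work for them. A strategy whose subspaces overlap the fixed ones has fewer free parameters, but it also has fewer new equations to satisfy. An overlap of dimension $a$ at a node costs at least $(K-1)a^2/2$ parameters, that is, $a^2/2$ for each cross link at that node. Overlaps of dimensions $a$ and $b$ at the two ends of a cross link save $ab$ equations. Since $ab\leq a^2/2+b^2/2$, the saving never exceeds the cost. So a typical channel with one solution has no excess of solutions, and this forces the solutions to be spread over all channels. The proof is in Section~\ref{s:proofs}.

\subsection{Related work}

Yetis et al.\ \cite{YGJK10} proposed comparing unknowns with equations and studied the case $d=1$. Razaviyayn, Lyubeznik and Luo \cite{RLL12} proved that the comparison gives a necessary condition, and that it is sufficient when $d$ divides the numbers of antennas.

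We know of three earlier proofs that cover all of Theorem~\ref{t:informal}. The original one \cite{BCT11} linearizes the equations at a special channel and computes the tangent space there. That channel is built from block matrices, and for even $K$ the blocks are split into pieces of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ according to the parities of the user indices. The journal version \cite{BCT14} uses Schubert calculus to show that an intersection product is nonzero. Ruan, Lau and Win \cite{RLW13} also allow rectangular channels, and construct channels at which the linearized system has full rank. Each of these proofs has to produce a certificate for every $K$ and $d$, whereas ours produces none.

We keep the framework of \cite{BCT11}: the incidence variety, its dimension (Lemma~\ref{l:incidence}), and the reduction to finding one small nonempty fiber. These steps are reproved below. Our contribution is Lemma~\ref{l:second}, which replaces the linearization and the whole construction.

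The technique behind that lemma is known in other settings. It is a geometric form of the second moment method. Pairs of subspaces are sorted by the dimension of their intersection in work on isotropic subspaces of alternating maps, by Chen, Xu and Ye \cite{CXY26} over algebraically closed fields and by Methawisal \cite{Met26} over finite fields. Our count was suggested by Schofield's theory of general quiver representations \cite{Sch92} (see also \cite{CB96,Rei22}). A feasible strategy can be read as a subrepresentation for a bipartite quiver, and our cost minus saving is then the Euler form in Schofield's formula for the generic dimension of $\operatorname{Ext}$. We use no result from these papers, and we are not aware of an earlier use of this count for alignment.

\subsection{Interference channel model}

Each of $K$ transmitters has a message for the receiver with the same index, and every node has $N$ antennas. Receiver $i$ observes
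\[
y_i=H_{ii}x_i+\sum_{j\neq i}H_{ij}x_j+z_i\,,
\]
where $x_j\in\C^N$ is the input of transmitter $j$, the vector $z_i$ is Gaussian noise, and the matrices $H_{ij}\in\C^{N\times N}$ do not change over time. A statement holds for \emph{generic} channels if it holds outside the zero set of some nonzero polynomial in the matrix entries. It then holds with probability one when the entries have a joint density, or are independent and continuously distributed.

\subsection{Vector space strategies and degrees-of-freedom}

A \emph{strategy} is a tuple $s=(U_1,\dots,U_K,V_1,\dots,V_K)$ of $d$-dimensional subspaces of $\C^N$, where $1\leq d\leq N$. Transmitter $j$ signals in $U_j$, and receiver $i$ applies the linear forms $y\mapsto v^Ty$ with $v\in V_i$. The strategy is \emph{feasible} if these forms remove all interference:
\begin{equation}\label{e:align}
v^TH_{ij}u=0\qquad\text{for all } u\in U_j,\ v\in V_i,\ i\neq j\,.
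\end{equation}
Replacing each $V_i$ by its complex conjugate gives the usual formulation with Hermitian orthogonality.

Decoding also requires $H_{ii}$ to pair $V_i$ and $U_i$ nondegenerately. For a given strategy this fails only on a hypersurface of matrices $H_{ii}$, and these matrices do not occur in \eqref{e:align}. As in \cite{BCT11}, feasibility therefore refers to \eqref{e:align} alone. A feasible strategy achieves $Kd$ degrees of freedom (dof), or $Kd/N$ after normalizing by the number of antennas.

\subsection{Main results}

The number of unknowns minus the number of equations is
\[
t=2Kd(N-d)-K(K-1)d^2=Kd\big(2N-(K+1)d\big)\,.
\]
We prove the full form of Theorem~\ref{t:informal}, which includes the dimension of the solution set.

\begin{theorem}[\cite{BCT11}]\label{t:main}
Let $K\geq3$ and let the channel matrices be generic. If $t<0$, no strategy is feasible. If $t\geq0$, the feasible strategies form a nonempty variety, all of whose components have dimension $t$.
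\end{theorem}

\begin{corollary}
For $K\geq3$ and generic channels, the largest normalized dof of a strategy with equally many streams per user is $\frac KN\big\lfloor\frac{2N}{K+1}\big\rfloor$, which is less than $2$.
\end{corollary}

\begin{remark}
The hypothesis $K\geq 3$ cannot be dropped. For $K=2$, $d=2$ and $N=3$ we have $t=0$, but an invertible $H_{12}$ maps $U_2$ to a plane in $\C^3$, which cannot be annihilated by a two-dimensional $V_1$.
\end{remark}

\section{Proof of main results}\label{s:proofs}

Varieties are quasi-projective over $\C$ and may be reducible. The Grassmannian $G(d,N)$ of $d$-dimensional subspaces of $\C^N$ is irreducible of dimension $d(N-d)$. Beyond such basic facts, we need one textbook theorem \cite[\S I.8]{Mum}.

\begin{theorem}[Dimension of fibers]\label{t:fibers}
Let $f\colon X\to Y$ be a morphism with $X$ irreducible, and let $Z$ be the closure of $f(X)$. Then $\dim Z\leq\dim X$, and every component of every nonempty fiber has dimension at least $\dim X-\dim Z$. Over a dense open subset of $Z$, the fibers are nonempty and all their components have exactly this dimension.
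\end{theorem}

Applying this to each component of an arbitrary $X$ gives two familiar consequences.
\begin{enumerate}
\item[(F1)] If all nonempty fibers have dimension at most $r$, then $\dim X\leq\dim Y+r$.
\item[(F2)] If $f$ is onto and $Y$ is irreducible, then some fiber has dimension at most $\dim X-\dim Y$. (A general point of $Y$ will do, since it is hit only by components of $X$ with dense image.)
\end{enumerate}

Let $\calS=G(d,N)^{2K}$ be the space of strategies, and let $\HH$ be the vector space of tuples $h=(H_{ij})_{i\neq j}$. Equations \eqref{e:align} define the closed subvariety
\[
\II=\{(s,h)\in\calS\times\HH : s\text{ is feasible for }h\}\,.
\]
The fiber over $h$ of the projection $q\colon\II\to\HH$ is the set of strategies feasible for $h$. We view $H_{ij}$ as the linear form $v\otimes u\mapsto v^TH_{ij}u$ on $\C^N\otimes\C^N$, so that \eqref{e:align} says that $H_{ij}$ vanishes on $V_i\otimes U_j$.

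\begin{lemma}\label{l:incidence}
The variety $\II$ is irreducible, and $\dim\II=\dim\HH+t$.
\end{lemma}

\begin{proof}
Since $\dim (V_i\otimes U_j)=d^2$, every strategy imposes exactly $K(K-1)d^2$ independent linear conditions on $h$. Hence $\II$ is a vector bundle of rank $\dim\HH-K(K-1)d^2$ over $\calS$, which is irreducible of dimension $2Kd(N-d)$.
\end{proof}

Now fix any strategy $s^0=(U^0_1,\dots,U^0_K,V^0_1,\dots,V^0_K)$. Let $\LL\subset\HH$ be the linear space of channels for which $s^0$ is feasible, and put $\JJ=q^{-1}(\LL)$. The next lemma is the count of Lemma~\ref{l:incidence} with $\LL$ in place of $\HH$.

\begin{lemma}\label{l:second}
If $K\geq3$ and $t\geq0$, then $\dim\JJ\leq\dim\LL+t$.
\end{lemma}

\begin{proof}
Partition $\JJ$ into finitely many locally closed pieces according to the values of
\[
a_j=\dim(U_j\cap U_j^0)\,,\qquad b_i=\dim(V_i\cap V_i^0)\,,\qquad 1\leq i,j\leq K\,.
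\]
It suffices to bound the dimension of each nonempty piece $\JJ'$. We do so by projecting it to $\calS$.

\emph{Parameters lost.} A subspace $U_j$ with overlap $a=a_j$ is specified by the $a$-dimensional subspace $W=U_j\cap U_j^0$ of $U_j^0$, together with the $(d-a)$-dimensional subspace $U_j/W$ of $\C^N/W$. By (F1) for the map $U_j\mapsto W$, such subspaces form a variety of dimension at most
\begin{equation}\label{e:lost}
a(d-a)+(d-a)(N-d)=d(N-d)-a(N-2d+a)\,.
\end{equation}
From $t\geq0$, $K\geq3$ and $a\leq d$ we get $N-2d\geq\frac{K-3}2\,d\geq\frac{K-3}2\,a$, so
\begin{equation}\label{e:cost}
a(N-2d+a)\geq\frac{K-1}{2}\,a^2\,.
\end{equation}
The same holds for $V_i$. Each index occurs $K-1$ times in each position of an ordered pair $i\neq j$. Hence the strategies with the given overlaps form a variety of dimension at most
\begin{equation}\label{e:base}
2Kd(N-d)-\frac12\sum_{i\neq j}\big(a_j^2+b_i^2\big)\,.
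\end{equation}

\emph{Equations saved.} Fix such a strategy $s$. Then
\[
(V_i\otimes U_j)\cap(V_i^0\otimes U_j^0)=(V_i\cap V_i^0)\otimes(U_j\cap U_j^0)\,,
\]
as one sees from a basis of $\C^N$ containing bases of $V_i$ and $V_i^0$, and another containing bases of $U_j$ and $U_j^0$. This intersection has dimension $a_jb_i$. So if $H_{ij}$ already vanishes on $V_i^0\otimes U_j^0$, vanishing on $V_i\otimes U_j$ imposes exactly $d^2-a_jb_i$ further linear conditions. The fiber of $\JJ'$ over $s$ therefore has dimension
\begin{equation}\label{e:fiber}
\dim\LL-K(K-1)d^2+\sum_{i\neq j}a_jb_i\,.
\end{equation}

By (F1), we may add \eqref{e:base} and \eqref{e:fiber} to obtain
\[
\dim\JJ'\leq\dim\LL+t-\frac12\sum_{i\neq j}(a_j-b_i)^2\leq\dim\LL+t\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\ZZ$ be the closure of $q(\II)$ in $\HH$. If $t<0$, then $\dim\ZZ\leq\dim\II<\dim\HH$ by Lemma~\ref{l:incidence}, so a generic channel has no feasible strategy.

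Let $t\geq0$. The projection $\JJ\to\LL$ is onto, because $s^0$ is feasible for every $h\in\LL$. By (F2) and Lemma~\ref{l:second}, some $h\in\LL$ has a nonempty fiber $q^{-1}(h)$ of dimension at most $t$. Theorem~\ref{t:fibers} and Lemma~\ref{l:incidence} now give
\[
t\geq\dim q^{-1}(h)\geq\dim\II-\dim\ZZ=t+\dim\HH-\dim\ZZ\,.
\]
Thus $\ZZ=\HH$. By the last part of Theorem~\ref{t:fibers}, the generic fiber of $q$ is nonempty and all its components have dimension $\dim\II-\dim\HH=t$.
\end{proof}

This completes the proof, and Theorem~\ref{t:informal} and the corollary follow at once. We close by noting that the same count gives the rectangular result of \cite{RLW13}.

\begin{remark}
Let transmitters have $M$ antennas and receivers $N$, with $M,N\geq2d$, and put $t=Kd\big(M+N-(K+1)d\big)$. Then the conclusions of Theorem~\ref{t:main} still hold. Indeed, Lemma~\ref{l:incidence} and formulas \eqref{e:lost} and \eqref{e:fiber} carry over, with $M$ in place of $N$ for the $U_j$. They give
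\[
\dim\JJ'\leq\dim\LL+t-\sum_{i\neq j}\left(\frac{a_j(M-2d+a_j)+b_i(N-2d+b_i)}{K-1}-a_jb_i\right).
\]
If $t\geq 0$, every summand is nonnegative, since for $0\leq a,b\leq d$,
\[
a(M-2d)+b(N-2d)+a^2+b^2\geq\frac{M+N-4d}{d}\,ab+2ab\geq(K-1)ab\,.
\]
The rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJ08}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~54, no.~8, 2008.

\bibitem{BCT11}
G.~Bresler, D.~Cartwright, and D.~Tse, ``Settling the feasibility of interference alignment for the MIMO interference channel: the symmetric square case,'' arXiv:1104.0888, 2011.

\bibitem{YGJK10}
C.~M. Yetis, T.~Gou, S.~A. Jafar, and A.~H. Kayran, ``On feasibility of interference alignment in MIMO interference networks,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~9, 2010. arXiv:0911.4507.

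\bibitem{RLL12}
M.~Razaviyayn, G.~Lyubeznik, and Z.-Q. Luo, ``On the degrees of freedom achievable through interference alignment in a MIMO interference channel,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~2, 2012. arXiv:1104.0992.

\bibitem{BCT14}
G.~Bresler, D.~Cartwright, and D.~Tse, ``Feasibility of interference alignment for the MIMO interference channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~9, pp.~5573--5586, 2014. arXiv:1303.5678.

\bibitem{RLW13}
L.~Ruan, V.~K.~N. Lau, and M.~Z. Win, ``The feasibility conditions for interference alignment in MIMO networks,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~8, 2013. arXiv:1211.3484.

\bibitem{CXY26}
Q.~Chen, Z.~Xu, and K.~Ye, ``Tur\'an problems for multilinear maps,'' arXiv:2603.00715, 2026.

\bibitem{Met26}
P.~Methawisal, ``Poisson laws and exterior stability for random alternating tensors,'' arXiv:2609.14340, 2026.

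\bibitem{Sch92}
A.~Schofield, ``General representations of quivers,'' \emph{Proc. London Math. Soc.} (3), vol.~65, pp.~46--64, 1992.

\bibitem{CB96}
W.~Crawley-Boevey, ``On homomorphisms from a fixed representation to a general representation of a quiver,'' \emph{Trans. Amer. Math. Soc.}, vol.~348, pp.~1909--1919, 1996.

\bibitem{Rei22}
M.~Reineke, ``Dimension expanders via quiver representations,'' arXiv:2202.07334, 2022.

\bibitem{Mum}
D.~Mumford, \emph{The Red Book of Varieties and Schemes}, Lecture Notes in Mathematics, vol.~1358, Springer, 2nd ed., 1999.

\end{thebibliography}

\end{document}
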